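\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ph}{\varphi}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Compact hyperbolic Coxeter five-dimensional polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we classify the compact hyperbolic Coxeter five-dimensional polytopes with $n$ facets and at most $4n-12$ vertices. They are glued from $55$ explicit blocks. The family contains all $51$ polytopes with nine facets, and it has exactly $144$ members with ten facets.
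\end{abstract}

\maketitle

\section{Introduction}

A convex polytope in $\HH^d$ is called a Coxeter polytope if each of its dihedral angles has the form $\pi/m$ with $m$ an integer. The compact ones are the fundamental domains of the cocompact reflection groups. Their dimension is bounded \cite{Vin84}, and for $d=3$ they are described by Andreev's theorem \cite{And}. For $d=4$ and $d=5$ there is already no general classification.

Complete lists exist when the number $n$ of facets is close to $d$. The case $n=d+1$ is due to Lann\'er \cite{Lan}, the case $n=d+2$ to Kaplinskaja \cite{Kap} and Esselmann \cite{Ess}, and the case $n=d+3$ was finished by Tumarkin \cite{Tum}. For $n=d+4$, Felikson and Tumarkin \cite{FT} treated $d\ge7$, Burcroff \cite{Bur} and Ma and Zheng \cite{MZ4,MZ} treated $d=4,5$, and Mcleod \cite{Mc} recently treated $d=6$. In dimension five this line of work ends with the theorem of \cite{MZ,Bur} that there are $51$ polytopes with nine facets.

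One may instead restrict the combinatorics and leave $n$ free. This has been done for cubes \cite{JT}, for products of simplices \cite{Ale}, and for truncation polytopes \cite{CLM}. The last class is the first step of a natural scale. If a simple $5$-polytope has $n$ facets and $p$ pairs of disjoint facets, we call
\[
g=\binom{n-5}{2}-p
\]
its \emph{excess}. This is the invariant usually denoted $g_2$, and the polytope has $4n-18+2g$ vertices. By the lower bound theorem $g\ge0$, with equality exactly for truncation polytopes; see \cite{Kal}. The $51$ polytopes with nine facets have $3\le p\le 6$, so their excess is at most three. We classify this whole range of the excess, with no bound on $n$.

Cutting along the Lann\'er subdiagrams of order five decomposes a compact Coxeter $5$-polytope canonically into a tree of \emph{blocks}. The excesses of the blocks add up to $g$, and their \emph{sizes} add up to $n-5$. The definitions are in Section \ref{sec:pre}. Our main result is the following.

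\begin{theorem}\label{thm:main}
There are exactly $55$ blocks of excess at most three, namely $12$, $9$, $9$ and $25$ of excess $0$, $1$, $2$ and $3$. They are listed in Table \ref{tab:blocks}. For every $n$, the isometry classes of compact hyperbolic Coxeter $5$-polytopes with $n$ facets and at most $4n-12$ vertices correspond bijectively to the trees of these blocks with total size $n-5$ and total excess at most three.
\end{theorem}

\begin{corollary}\label{cor:ten}
Exactly $144$ compact hyperbolic Coxeter $5$-polytopes have ten facets and at least seven pairs of disjoint facets.
\end{corollary}

For $n=9$ the theorem returns all $51$ polytopes, and its proof uses no computer enumeration. The same list describes all polytopes, of any excess, whose individual blocks have excess at most three. We do not reprove the fact from \cite{MZ,Bur} that nine facets force $g\le3$. The corresponding statement for ten facets is false, since the Coxeter $5$-cube of \cite{JT} has $g=5$. The polytopes with ten facets and $g\ge4$ remain unclassified.

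The closest earlier work with unbounded $n$ is that of Choi, Lee and Marquis \cite{CLM}, which covers $g=0$. Gluing along simplicial facets goes back to Makarov \cite{Mak}. Spheres with small $g_2$ were studied by Nevo and Novinsky \cite{NN}, H.~Zheng \cite{Zh}, and Basak and Sarkar \cite{BS}; Section \ref{sec:comb} derives the explicit form we need by arguments of the same kind. Section \ref{sec:sign} uses Vinberg's local determinants \cite{Vin84} in the manner of \cite{Ess,Ale}. Most of the blocks are found by another device: we replace the rank condition on the Gram matrix by an angle sum around each Lann\'er subdiagram of order four, and solve the resulting equations with a version of the splitting theorem of Conway, Radin and Sadun \cite{CRS}.

Section \ref{sec:pre} fixes notation and introduces blocks. Their possible combinatorial types are found in Section \ref{sec:comb}. The main type is treated in Section \ref{sec:paste} and the other two in Section \ref{sec:sign}. Section \ref{sec:res} collects the list and compares it with the known ones.

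\section{Preliminary}\label{sec:pre}

\subsection{Gram matrices and Coxeter diagrams}
We refer to \cite{Vin} for this material. Let $P\subset\HH^5$ be a compact Coxeter polytope. We identify the nodes of its diagram with the outward normals of the facets in $\mathbb R^{5,1}$, normalized by $(x,x)=2$. The \emph{weight} $\omega(x,y)=-(x,y)$ equals $2\cos(\pi/m)$ if the pair has label $m$, and exceeds $2$ if the edge is dotted. Two nodes are \emph{joined} if their weight is positive. An edge is \emph{simple} if $m=3$ and \emph{multiple} if $m\ge4$. Labels $3,4,5$ have weights $1,\sqrt2,\ph=(1+\sqrt5)/2$. A path with labels $m_1,\dots,m_k$ is written $[m_1,\dots,m_k]$.

The elliptic subdiagrams form a simplicial $4$-sphere dual to $P$, the \emph{nerve}. Its missing faces (minimal non-faces) are the Lann\'er subdiagrams, dotted edges included. Two disjoint non-elliptic subdiagrams are always joined. There are no parabolic subdiagrams, such as $\tilde A_k$, $\tilde B_3$, $\tilde B_4$, $\tilde D_4$, $\tilde C_3=[4,3,4]$, $\tilde C_4=[4,3,3,4]$ or $\tilde F_4=[3,3,4,3]$. The Lann\'er diagrams of order five are
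\[
L_1=[5,3,3,3],\quad L_2=[5,3,3,4],\quad L_3=[5,3,3,5],\quad L_4=[5,3,3^{1,1}],
\]
and the cycle $L_5$ with labels $4,3,3,3,3$.

Decimals below are rounded values of explicit numbers, given to show that certain numbers differ. All identities are exact. Angles are in degrees.

\begin{lemma}\label{lem:dep}
In a nontrivial linear relation between nodes, those with positive coefficients form a non-elliptic diagram, and so do those with negative coefficients. In particular, at most one node is orthogonal to five given independent nodes.
\end{lemma}

\begin{proof}
Write the relation as an equality of two positive combinations of disjoint sets of nodes. Neither set is empty, as one sees by pairing with an interior point of $P$. The common value $x$ satisfies $(x,x)\le0$, so neither Gram matrix is positive definite.
\end{proof}

\subsection{Blocks}
For a simplicial $4$-sphere with $f_0$ vertices and $f_1$ edges, put $g=f_1-5f_0+15$. For the nerve of $P$ this is the excess of $P$. A sphere is \emph{prime} if it has no missing face with five vertices. Cutting along such missing faces writes the nerve uniquely as a connected sum of prime spheres, arranged in a tree.

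A \emph{block} is the subdiagram spanned by the vertices of one summand. We call the summand its nerve. Its excess is that of its nerve, and its \emph{size} is its number of nodes minus five. A set of at most four nodes of a block is a face of its nerve exactly when it is elliptic. A facet of the nerve is elliptic or Lann\'er, and the Lann\'er facets are the \emph{ends} of the block.

The blocks of excess zero have six nodes. They are obtained by adding a node to some $L_i$ without creating a parabolic diagram or a Lann\'er diagram of order at most four, and they are well known \cite{CLM}. There are five \emph{caps} $L_i+A_1$ and seven connected ones:
\[
S_1=[5,3,3,3,3],\quad S_2=[5,3,3,3,4],\quad S_3=[5,3,3,3,5],\quad S_4=[5,3,3,3^{1,1}],
\]
and $S_5,S_6,S_7$, in which a node is attached by a simple edge to the middle node of $L_1$, to the middle node of $L_3$, and to the node of $L_5$ opposite the label $4$. The blocks $S_1,S_2$ have one end $L_1$. The blocks $S_3,S_4$ have two ends $L_1$, exchanged by a symmetry. The ends of $S_5$ are $L_1,L_4$, those of $S_6$ are $L_3,L_4,L_4$, and that of $S_7$ is $L_5$.

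A \emph{tree of blocks} is a finite set of blocks whose ends are all matched in pairs, by isomorphisms of diagrams, in the pattern of a tree. We exclude the tree made of two caps, and consider trees up to isomorphism.

\begin{proposition}[cf. \cite{Mak,CLM}]\label{prop:tree}
Isometry classes of compact Coxeter $5$-polytopes correspond bijectively to trees of blocks. The sizes of the blocks add up to $n-5$, and their excesses add up to $g$.
\end{proposition}

\begin{proof}
A Lann\'er subdiagram $L$ of order five spans a hyperplane orthogonal to its five facets, which cut out a compact simplex in it. The projection of any other node to the span of $L$ is zero, or is a timelike vector over this simplex. Hence the simplex lies in $P$, and it either is a facet or meets no facet outside $L$. Cutting along these simplices gives one compact Coxeter polytope for each block other than a cap. It has, for each end, a simplicial facet orthogonal to its neighbours. Conversely, gluing such polytopes along congruent facets of this kind gives a compact Coxeter polytope; a cap marks a facet left unglued. The nerve and the dihedral angles determine the polytope \cite{And}. The two sums follow by counting vertices and edges in a connected sum.
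\end{proof}

\begin{lemma}\label{lem:crit}
Let vectors of norm $2$ span $\mathbb R^{5,1}$, with non-positive pairwise products and connected diagram. Let $\Delta$ be a prime $4$-sphere on these vectors whose facets are elliptic or Lann\'er diagrams. Then the vectors form a block with nerve $\Delta$.
\end{lemma}

\begin{proof}
The vectors define an acute-angled polyhedron whose vertices are the positive definite subsets of order five \cite[Theorems 2.1, 3.1]{Vin}. Let $L$ be a Lann\'er facet of $\Delta$. By the above description of projections, no other vector lies in the span of $L$, and vectors on different sides of it have product at most $-2$. The vertices of $\Delta$ outside $L$ span a connected graph, so they lie on one side. Thus $L$ is a hyperideal vertex, and we truncate it by its polar hyperplane \cite[Proposition 4.4]{Vin}. We obtain a set of vertices such that every edge leaving one of them ends at another. So there are no other vertices, and the truncated polyhedron is compact.
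\end{proof}

\section{Simple 5-polytopes of excess at most three}\label{sec:comb}

We work with the dual spheres. We write $*$ for the join, $\partial M$ for the boundary of the simplex on $M$, and $M+u$ for $M\cup\{u\}$. For a $3$-sphere put $g=f_1-4f_0+10$. Two results are used. A sphere of dimension $3$ or $4$ has $g\ge0$, with equality only for connected sums of boundaries of simplices \cite{Kal}. A $3$-sphere with $g=1$ is a connected sum of boundaries of simplices and one sphere $C*\partial T$, where $C$ is a cycle and $|T|=3$ \cite{NN}.

Let $X=\partial A*\partial B*\partial\{v,w\}$, where $|A|=|B|=3$. This sphere has $g=2$.

\begin{proposition}\label{prop:comb}
A prime PL $4$-sphere $\Delta$ with $g\le3$ has one of the following forms.
\begin{enumerate}
\item[(a)] $\Delta$ bounds a triangulated $5$-ball with no interior face of dimension at most two and with exactly $g$ interior tetrahedra.
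\item[(b)] $\Delta=R*\partial A$, where $|A|=3$ and $R$ is a $2$-sphere with five or six vertices.
\item[(c)] $g=3$, and $\Delta$ arises from $X$ as follows. Take a tetrahedron $M$ of $X$ with link $\{s,t\}$, and replace its star by $\partial M*\gamma$, where $\gamma$ is a path from $s$ to $t$ with new edges and new inner vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $g$, the case $g=0$ being clear. Let $g\ge1$.

\emph{Suppose that an edge $xy$ has link $\partial M$ with $|M|=4$.} Then $M\notin\Delta$, since $\Delta$ is prime and is not the boundary of a simplex. Replace the star of $xy$ by $M*\partial\{x,y\}$. The new sphere $\Delta'$ has excess $g-1$. If all its prime summands satisfy (a), unite their balls and attach the simplex $M+x+y$; this gives (a). Otherwise $g=3$, one summand is $X$, and the others are boundaries of simplices. Since $\Delta$ is prime, every missing face of $\Delta'$ with five vertices contains $M$. A summand has only two facets containing $M$, so the summands form a chain around $M$. This gives (c).

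\emph{Suppose that there is no such edge.} Then no vertex link has a vertex of degree four. So every vertex link has $g\ge1$, with equality only if it has the form $C*\partial T$. Call a vertex \emph{ordinary} in the case of equality, and \emph{exceptional} otherwise. The Dehn--Sommerville relation $f_2=10f_0-40+4g$ gives
\[
\sum_z g(\lk z)=3f_2-8f_1+10f_0=4g .
\]
As $g\le\binom{f_0-5}{2}$, we get $8\le f_0\le4g\le12$, and at most four vertices are exceptional.

Let $z$ be ordinary, with $\lk z=C_z*\partial T$. If $u\in C_z$ is ordinary, then the link of $uz$ is the suspension of $\partial T$, which forces $\lk u=C_u*\partial T$ for some cycle $C_u$. Let $S$ be the union of the discs $u*C_u$ over all ordinary vertices reached from $z$ by repeating this step. Then $S*\partial T\subset\Delta$, and each edge of $S$ lies in at most two triangles. If $S$ has no boundary, then $\Delta=S*\partial T$. Otherwise its boundary contains at least three vertices, all exceptional. This cannot happen if $T$ consists of exceptional vertices. Since a $3$-cycle $C_z$ can be exchanged with $\partial T$, we may assume that $C_z$ is not a $3$-cycle of exceptional vertices.

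Assume that $S$ has a boundary. Then $T=\{a,b,c\}$ with $a$ and $b$ ordinary. If $T\in\Delta$, then $\{z,b,c\}$ is a missing face of $\lk a$, so $\lk a=C_z*\partial\{z,b,c\}$. It follows that $\Delta=C_z*\partial(T+z)$, whose edges in $C_z$ are of the excluded kind. So $T\notin\Delta$. Write $\lk a=C'*\partial T'$. The vertices $b,c$ are not adjacent in it, so they lie on $C'$, and $S\subset Z*\partial T'$, where $Z$ is their set of common neighbours on $C'$. If $|Z|=1$, then $S=z*C_z$ and $C_z$ is a $3$-cycle of exceptional vertices. Hence $|Z|=2$ and $\lk ab=\lk ac$. In the same way $\lk ab=\lk bc$.

Thus in all cases $\Delta=R*\partial T$ for a $2$-sphere $R$. Here $g=f_0(R)-3$, and $f_0(R)=4$ is excluded by our assumption. This is (b).
\end{proof}

\section{Pasting cells around Lann\'er diagrams of order four}\label{sec:paste}

\subsection{Cells, walls and tubes}
We name the nodes of a Lann\'er diagram of order four $a,b,c,d$. These diagrams are the paths $T_1=[3,5,3]$, $T_2=[5,3,4]$, $T_3=[5,3,5]$; the star $T_4$ with labels $5,3,3$ on $ba,bc,bd$; and the cycles $T_5,\dots,T_9$, whose labels on $ab,bc,cd,da$ are
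\[
(4,3,3,3),\quad(5,3,3,3),\quad(4,3,4,3),\quad(5,3,4,3),\quad(5,3,5,3).
\]
Let $M$ be such a subdiagram. The \emph{type} of a node $u\notin M$ is its vector of weights to $M$. For example, type $a+\ph d$ means label $3$ to $a$ and label $5$ to $d$, and type $0$ means $u\perp M$. Let $N$ be minus the inverse of the Gram matrix of $M$, viewed as a bilinear form on types. The projections to the Euclidean plane $M^\perp$ satisfy
\begin{equation}\label{eq:proj}
(\bar u,\bar v)=N(u,v)-\omega(u,v),\qquad |\bar u|^2=2+N(u,u).
\end{equation}

A \emph{cell} is a subdiagram with six nodes in which all triples are elliptic. By Lemma \ref{lem:dep} its nodes are independent. We denote the cell $M+u+v$ by $(u,v)_m$, using the types of $u,v$ and the label $m$ between them. Its \emph{angle} at $M$ is the angle between $\bar u$ and $\bar v$. It is at least $90$ if $u$ or $v$ has type $0$, and it equals $180-180/m$ for $(0,0)_m$.

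\begin{lemma}\label{lem:sum}
Let $u_0,u_1,\dots$ be distinct nodes such that all $M+u_i+u_{i+1}$ are cells. Then the vectors $\bar u_i$ turn in one direction, and the sectors between them do not overlap. If the sequence closes up to a cycle, the angles add up to $360$.
\end{lemma}

\begin{proof}
Otherwise some $\bar u_k$ with $k\ne i,i+1$ is a non-negative combination of $\bar u_i$ and $\bar u_{i+1}$. This gives a relation between at most seven nodes, with positive part in $M+u_k$ and negative part in $M+u_i+u_{i+1}$. By Lemma \ref{lem:dep} each part has at least four nodes, a contradiction.
\end{proof}

For the rest of the section, consider a block of form (a) with $1\le g\le3$. The $5$-simplices of the ball are cells, and the interior tetrahedra are the Lann\'er diagrams of order four contained in them. We call such a diagram $M$, together with the cycle of cells around it, a \emph{tube}. We write it as $(u_1,\dots,u_r;m_1,\dots,m_r)$, where $r\ge3$ and $m_i$ is the label between $u_i$ and $u_{i+1}$. By Lemmas \ref{lem:dep} and \ref{lem:sum}, at most two $u_i$ have type $0$, and if there are two, they are consecutive.

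A \emph{wall} is a five-node subdiagram of a cell that contains a Lann\'er diagram of order four. Since the nerve is prime, the walls are exactly the interior $4$-simplices. So the dual complex of the ball, which is contractible, is a union of $g$ polygons, one for each tube. A connected wall has no $3$-cycle, its labels are at most $5$, and its multiple edges are disjoint. Its graph is therefore a path, a fork, a star, a $4$-cycle with a pendant edge, a $5$-cycle, or $K_{2,3}$. Discarding the labellings with a parabolic subdiagram leaves Table \ref{tab:walls}.

\begin{table}[ht]
\small
\begin{tabular}{c|l}
\hline
tubes & walls, as pairs ($M$, type of the fifth node)\\
\hline
1 & $W_1=(T_1,a)$, $W_2=(T_1,a+d)$, $W_3=(T_2,d)$, $W_4=(T_4,c)$, $W_5=(T_5,c)$, $W_6=(T_6,c)$\\
\hline
2 & $W_7=(T_1,\sqrt2a)=(T_2,a)$, $W_8=(T_1,\ph a)=(T_3,a)$, $W_9=(T_4,\sqrt2c)=(T_2,b)$,\\
 & $W_{10}=(T_4,\ph c)=(T_3,b)$, $W_{11}=(T_1,a+\sqrt2d)=(T_2,a+d)$\\
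\hline
3 & $W_{12}=(T_4,a)$, $W_{13}=(T_4,b)$, $W_{14}=(T_3,a+d)=(T_1,a+\ph d)$, $W_{15}=(T_2,b+d)$,\\
 & $W_{16}=(T_3,a+c)$, $W_{17}=(T_6,a)$, $W_{18}=(T_8,a)$, $W_{19}=(T_9,a)$\\
\hline
5 & $W_{20}=(T_9,a+c)$\\
\hline
\end{tabular}
\medskip
\caption{Connected walls, by the number of Lann\'er diagrams of order four they contain.}\label{tab:walls}
\end{table}

A node $u$ of the tube of $M$ is \emph{pure} if $M+u$ contains no other Lann\'er diagram of order four. The nonzero pure types are $a,d,a+d$ for $T_1$, $d$ for $T_2$, and $c,d$ for $T_4,T_5,T_6$. Table \ref{tab:pure} gives the angles of the cells with two pure nodes, up to the symmetry of $M$. The relations between its entries follow from \eqref{eq:proj} and the values
\begin{align*}
T_1&:\ N_{aa}=\tfrac{4-2\ph}{4\ph-5},\ N_{ad}=\tfrac{\ph}{4\ph-5}; &
T_2&:\ N_{dd}=\tfrac1\ph,\ N_{bb}=2\ph;\\
T_4&:\ N_{cc}=\tfrac1{2\ph},\ N_{cd}=\tfrac\ph2,\ N_{bc}=\ph,\ N_{bb}=2\ph; &
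T_6&:\ N_{cc}=\tfrac{4-2\ph}{5\ph-2},\ N_{cd}=\tfrac3{5\ph-2}.
\end{align*}

\begin{table}[ht]
\small
\begin{tabular}{c|c|cccc}
\hline
$M$ & $(u,v)$ & $m=2$ & $m=3$ & $m=4$ & $m=5$\\
\hline
$T_1$ & $(0,a)$ & $90$ & $90+\alpha_1$ & $90+\alpha_2$ & $90+\alpha_3$\\
 & $(0,a+d)$ & $90$ & $108$ & -- & $120\ (J_2)$\\
 & $(a,a)$ & $2\alpha_2$ & -- & -- & --\\
 & $(a,a+d)$ & $90-\alpha_1$ & -- & -- & --\\
 & $(a,d)$ & $2\alpha_4$ & $180-2\alpha_3$ & -- & $180-2\alpha_2\ (J_1)$\\
\hline
$T_2$ & $(0,d)$ & $90$ & -- & -- & $135\ (J_3)$\\
\hline
$T_4$ & $(0,c)$ & $90$ & $90+\beta_1$ & $90+\beta_2$ & $180-\beta_2$\\
 & $(c,c)$ & $2\beta_2$ & -- & -- & --\\
 & $(c,d)$ & $\beta_3$ & -- & $\beta_4$ & $180-\beta_3\ (J_2)$\\
\hline
$T_5$ & $(0,c)$ & $90$ & $116.44$ & -- & $136.09$\\
 & $(c,d)$ & $69.30$ & -- & -- & $106.73\ (J_5)$\\
\hline
$T_6$ & $(0,c)$ & $90$ & $90+\gamma_1$ & -- & $90+\gamma_2$\\
 & $(c,d)$ & $180-2\gamma_2$ & -- & $(J_5)$ & $180-2\gamma_1\ (J_4)$\\
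\hline
\end{tabular}
\medskip
\caption{Cells with two pure nodes, other than $(0,0)_m$. The omitted cases contain a non-elliptic triple or a parabolic diagram.}\label{tab:pure}
\end{table}

The cells marked $J_1,\dots,J_5$ contain exactly one more Lann\'er diagram of order four, and the other cells contain none. We call them \emph{joints}. They connect the pairs $(T_1,T_1)$, $(T_1,T_4)$, $(T_2,T_2)$, $(T_6,T_6)$ and $(T_5,T_6)$, respectively.

\subsection{Independence of angles}
Put $K=\QQ(\sqrt2,\sqrt5)$. The \emph{class} of a cell with labels at most $5$ is $D=-\det$ of its Gram matrix, modulo squares in $K$. If its angle $\theta$ at $M$ is not right, then $\tan^2\theta$ equals $-D\det M$ times a square in $K$. Call an angle \emph{irrational} if it is not a rational number of degrees.

\begin{lemma}[cf. \cite{CRS}]\label{lem:ind}
The angle of such a cell is irrational unless it is a multiple of $18$, $22.5$ or $30$. For fixed $M$, irrational angles of cells of pairwise distinct classes are linearly independent over $\QQ$, together with $180$.
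\end{lemma}

\begin{proof}
We have $\cos2\theta\in K$, and $\cos(2\pi/k)\in K$ only for $k\in\{1,2,3,4,5,6,8,10\}$. This proves the first claim. For the second, put $z_j=(1+i\tan\theta_j)/(1-i\tan\theta_j)$. The Galois group $G$ of $K(z_1,z_2,\dots)$ over $K$ acts by $\sigma z_j=z_j^{\chi_j(\sigma)}$, with distinct characters $\chi_j\colon G\to\{\pm1\}$. A rational relation gives $\prod z_j^{k_j}=1$. Apply $\sigma$, raise to the power $\chi_l(\sigma)$, and multiply over $G$. The result is $z_l^{|G|k_l}=1$, so $k_l=0$.
\end{proof}

Two elements of $\QQ(\sqrt5)$ have the same class exactly when their ratio is a square or twice a square in $\QQ(\sqrt5)$. We write $[k]$ for a class whose norm to $\QQ$ is $-k$ times a square. For $k=11$ we distinguish three classes $\varpi$, $\varpi'$, $3\varpi$, where $\varpi=3\ph-1$ and $\varpi'=3\ph-2$ are the two primes over $11$. The angles of Table \ref{tab:pure}, with the classes of their cells, are
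\[
\begin{array}{llll}
\alpha_1\approx26.46\ [71],&\alpha_2\approx39.06\ [5],&\alpha_3\approx46.13\ [59],&2\alpha_4\approx64.13\ [95],\\
\beta_1\approx27.73\ [5],&\beta_2\approx41.15\ [1],&\beta_3\approx69.49\ (3\varpi),&\beta_4\approx105.19\ (5+\ph+4\sqrt2),\\
\gamma_1\approx29.01\ [95],&\gamma_2\approx51.70\ [79].
\end{array}
\]
The class of $\beta_4$ does not meet $\QQ(\sqrt5)$, because it has opposite signs at the two embeddings with $\sqrt5\mapsto-\sqrt5$. So the angles in each row are independent.

\subsection{Walls lying in several tubes}

\begin{lemma}\label{lem:walls}
A wall that lies in several tubes is $W_9$, $W_{13}$ or $W_{14}$.
\end{lemma}

\begin{proof}
Call a tube a \emph{leaf} if it has exactly one impure node $u$. The two neighbours $v,v'$ of $u$ are then pure, and by Lemma \ref{lem:dep} one of them is not orthogonal to the wall $M+u$.

If a wall lies in three tubes, there are no other tubes. All three are leaves, there are no joints, and $v,v'$ are pure for all three, so their edges to the wall are simple. Suppose instead that no wall lies in three tubes. Each of $W_7,\dots,W_{11}$ connects a tube $T_1$ or $T_4$ with a tube $T_2$ or $T_3$. These walls thus define a bipartite graph on at most three tubes, and each of them lies in a leaf.

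Table \ref{tab:leaf} lists the cells $(v,u)_m$ possible in these leaves, other than $(0,u)_2$. For $W_{12},\dots,W_{19}$ we need only one of the three tubes, and only $m\le3$. The wall $W_8$ is treated first, and cells containing it are omitted from the rows of $W_7$ and $W_{11}$. In every row the angles are irrational. Their classes differ from each other and from those of the irrational angles of pure cells in the tube; for $T_2,T_3,T_8,T_9$ the pure cells have rational angles. By Lemmas \ref{lem:sum} and \ref{lem:ind}, none of the listed cells occurs in a leaf. This excludes all walls in the table.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{c|c|l}
\hline
wall & $(M,u)$ & $v_m$: angle, class\\
\hline
$W_8$ & $(T_1,\ph a)$ & $0_3$: $112.70$, $[155]$;\ \ $a_2$: $73.22$, $\varpi'$;\ \ $d_2$: $52.31$, $[131]$;\\
 & & $d_3$: $74.48$, $3\varpi$;\ \ $(a+d)_2$: $51.37$, $[139]$\\
 & $(T_3,a)$ & $0_3$: $117.37$, $[131]$;\ \ $0_4$: $130.56$, $\varpi'$;\ \ $0_5$: $138.06$, $3\varpi$\\
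\hline
$W_{10}$ & $(T_4,\ph c)$ & $0_3$: $114.95$, $\varpi'$;\ \ $c_2$: $78.68$, $\varpi$;\ \ $d_2$: $59.07$, $[151]$;\ \ $d_3$: $83.03$, $[139]$\\
 & $(T_3,b)$ & $0_3$: $112.83$, $[151]$;\ \ $0_4$: $123.27$, $[1]$;\ \ $0_5$: $128.88$, $[155]$\\
\hline
$W_7$ & $(T_1,\sqrt2a)$ & $0_3$: $113.93$, $\varpi'$;\ \ $d_2$: $55.81$, $\varpi$\\
 & $(T_2,a)$ & $0_3$: $111.82$, $\varpi$;\ \ $0_4$: $121.72$, $[1]$;\ \ $d_2$: $53.02$, $\varpi'$\\
\hline
$W_{11}$ & both tubes & none\\
\hline
$W_{12}$ & $(T_4,a)$ & $0_3$: $111.82$, $\varpi$;\ \ $c_2,d_2$: $63.07$, $[19]$;\ \ $c_3,d_3$: $83.86$, $[131]$\\
$W_{15}$ & $(T_2,b+d)$ & $0_3$: $102.65$\\
$W_{16}$ & $(T_3,a+c)$ & $0_3$: $105.75$\\
$W_{17}$ & $(T_6,a)$ & $0_3$: $115.71$, $[191]$;\ \ $c_2$: $68.79$, $\varpi'$;\ \ $d_2$: $71.39$, $[151]$\\
$W_{18}$ & $(T_8,a)$ & $0_3$: $118.28$\\
$W_{19}$ & $(T_9,a)$ & $0_3$: $119.41$\\
\hline
\end{tabular}
\medskip
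\caption{Cells at the impure node of a leaf.}\label{tab:leaf}
\end{table}

\subsection{Enumeration of the tubes}

\begin{lemma}\label{lem:tubes}
Up to symmetry, every tube is one of those in Table \ref{tab:tubes}.
\end{lemma}

\begin{table}[ht]
\small
\begin{tabular}{lll|l||lll|c}
\hline
\multicolumn{3}{c|}{pure, without joints} & ends & \multicolumn{3}{c|}{pure, with joints} & joint\\
\hline
$\tau_1$&$T_1$&$(0,a+d,0;3,2,10)$&$2L_1$&$\tau_{10}$&$T_1$&$(0,a,d;4,5,4)$&$J_1$\\
$\tau_2$&$T_1$&$(0,a+d,0;3,3,5)$&$4L_1$&$\tau_{11}$&$T_1$&$(0,a,a,d;2,2,5,2)$&$J_1$\\
$\tau_3$&$T_1$&$(0,a,d;5,3,5)$&$2L_1,2L_3$&$\tau_{12}$&$T_1$&$(a,a,d,d;2,5,2,5)$&$2J_1$\\
$\tau_4$&$T_1$&$(0,a,a+d,0;3,2,2,2)$&$L_1,L_4$&$\tau_{13}$&$T_1$&$(a,a,a,d;2,2,5,5)$&$2J_1$\\
$\tau_5$&$T_1$&$(0,a,a+d,a;3,2,2,3)$&$2L_1,2L_4$&$\tau_{14}$&$T_1$&$(0,a+d,0;5,2,6)$&$J_2$\\
$\tau_6$&$T_1$&$(0,a,a+d,d;3,2,2,3)$&$2L_1,2L_4$&$\tau_{15}$&$T_1$&$(0,a+d,0;5,5,3)$&$2J_2$\\
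$\tau_7$&$T_4$&$(0,c,0;4,5,2)$&$L_1,L_2,L_3$&$\tau_{16}$&$T_4$&$(0,c,d,c;2,5,2,2)$&$J_2$\\
$\tau_8$&$T_4$&$(0,c,c;5,2,5)$&$2L_1,2L_3,L_4$&$\tau_{17}$&$T_4$&$(c,d,c,d;5,2,5,2)$&$2J_2$\\
$\tau_9$&$T_6$&$(0,c,d;5,2,5)$&$2L_1,2L_3,2L_4$&$\tau_{18}$&$T_4$&$(c,d,c,d;5,5,2,2)$&$2J_2$\\
&&&&$\tau_{19}$&$T_2$&$(0,d,0;5,2,4)$&$J_3$\\
&&&&$\tau_{20}$&$T_2$&$(0,d,0;5,5,2)$&$2J_3$\\
&&&&$\tau_{21}$&$T_6$&$(0,c,d;3,5,3)$&$J_4$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{lll|lll}
\hline
\multicolumn{6}{c}{with an impure node; here $u=\sqrt2c$ or $u=b$}\\
\hline
$\rho_1$&$T_2,T_4$&$(0,b,0;3,2,10)$&$\rho_5$&$T_4$&$(0,c,b,d;3,2,2,3)$\\
$\rho_2$&$T_2,T_4$&$(0,b,0;3,3,5)$&$\rho_6$&$T_3$&$(0,a+d,0;3,3,5)$\\
$\rho_3$&$T_4$&$(0,d,u,0;3,2,2,2)$&$\rho_7$&$T_1$&$(a,a+\ph d,a,d,0;2,2,2,2,2)$\\
$\rho_4$&$T_4$&$(0,d,u,d;3,2,2,3)$&&&\\
\hline
\end{tabular}
\medskip
\caption{The tubes.}\label{tab:tubes}
\end{table}

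\begin{proof}
We write $\#$ for the number of cells of a given kind, up to the symmetry of $M$. Let $n_m$ be $\#(0,a)_m$ for $T_1$, and $\#(0,c)_m$ for $T_4$ and $T_6$. Let $\varepsilon\ge0$ be the sum of $\theta-90$ over the cells with rational angle $\theta$. Recall that at most two cells have exactly one node of type $0$.

\emph{Pure tubes $T_1$.} By Lemma \ref{lem:ind} the coefficient of each $\alpha_i$ in the angle sum vanishes:
\begin{equation}\label{eq:bal}
n_3=\#(a,a+d)_2,\quad n_4+2\#(a,a)_2=2\#(a,d)_5,\quad n_5=2\#(a,d)_3,\quad\#(a,d)_2=0.
\end{equation}
The angle sum is then
\begin{equation}\label{eq:total}
90r+45(n_4+n_5)+\varepsilon ,
\end{equation}
so $r\le4$. Let $r=3$. With two nodes of type $0$, the third has type $a+d$, and $\varepsilon=90$ gives $\tau_1,\tau_2,\tau_{14},\tau_{15}$. Otherwise $n_4=2$ or $n_5=2$, which gives $\tau_{10}$ or $\tau_3$. Let $r=4$, so that $n_4=n_5=\varepsilon=0$. Two nodes of type $0$ give $\tau_4$, one gives $\tau_5,\tau_6,\tau_{11}$, and none gives $\tau_{12},\tau_{13}$.

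\emph{Tubes $T_2$.} The only impure type is $b$. The cells containing it, and containing neither $W_{10}$ nor a parabolic diagram, are $(0,b)_2$, $(0,b)_3$ and $(d,b)_3$. Their angles are $90$, $108$ and $69.64$. The last is the only irrational angle available, so $(d,b)_3$ does not occur. Hence the tube has the form $(0,u,0)$, and we get $\tau_{19},\tau_{20},\rho_1,\rho_2$.

\emph{Tubes $T_4$.} The impure types are $\sqrt2c$, $\sqrt2d$ and $b$. The cell $(d,\sqrt2c)_3$ is the one just excluded. A node of type $b$ gives the wall $W_{13}$, so its neighbours are pure and are attached by simple edges. Thus the cells at an impure node $u$ are $(0,u)_2$, $(0,b)_3$ and $(d,u)_2$, with angles $90$, $108$ and $90-\beta_1$. Lemma \ref{lem:ind} gives
\[
n_3=\#(d,u)_2,\quad n_4+2\#(c,c)_2=n_5,\quad\#(c,d)_2=\#(c,d)_5,\quad\#(c,d)_4=0,
\]
and the angle sum is again \eqref{eq:total}. For $r=3$ we get $\tau_7,\tau_8,\rho_1,\rho_2$. For $r=4$, two nodes of type $0$ give $\rho_3$, one gives $\tau_{16},\rho_4,\rho_5$, and none gives $\tau_{17},\tau_{18}$.

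\emph{Tubes through $W_{14}$.} Let $z$ be the node of $W_{14}$ outside its subdiagram $T_3$. Each of the two neighbouring nodes $v,v'$ is either orthogonal to the wall, or joined only to $z$, by a simple edge. In each of the two tubes $T_1$ the corresponding angle is $90$ or $90-\alpha_4$. The coefficient of $\alpha_4$ must vanish, and $v,v'$ are not both orthogonal to the wall. So both are joined to $z$, and $\#(a,d)_2=1$. The remaining angles add up to $180$ and each exceeds $63$, so there are two of them. Since there are no joints, Table \ref{tab:pure} shows that they are the two right angles at a node of type $0$. This is $\rho_7$. The tube $T_3$ has two angles $108$, so it is $\rho_6$.

\emph{The other tubes} are pure. This rules out $T_3,T_7,T_8,T_9$, whose only pure type is $0$. In a tube $T_5$ the nonzero types alternate between $c$ and $d$. An even number of angles $69.30$ and $106.73$ cannot add up to $360$, so a node of type $0$ occurs. Then some angles $69.30$, $106.73$ and two terms from $\{0,\,26.44,\,46.09\}$ add up to $180/m$ for an integer $m\ge1$. No such sum exists. Hence $T_5$ and $J_5$ do not occur. For $T_6$ we get $n_3=2\#(c,d)_5$ and $n_5=2\#(c,d)_2$, which leaves $\tau_9$ and $\tau_{21}$.
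\end{proof}

\subsection{Pasting the tubes}\label{ss:list}
The cells containing a given node are connected through walls containing it. So the block is determined by its tubes and by the way they share cells.

\emph{Single tubes.} These are the nine blocks $\tau_1,\dots,\tau_9$.

\emph{Chains.} Suppose that there is a joint. A tube with a joint is pure and has at most two joints, of the same kind. The dual complex is simply connected, so the tubes form a chain.
\begin{itemize}
\item For $J_1$, all tubes share the nodes $a,d$. The tubes $\tau_{10},\tau_{12}$ are symmetric under exchanging these nodes, while $\tau_{11},\tau_{13}$ have two orientations. Chains of length $j$ therefore correspond to words of length $j$ in $\{0,+,-\}$, up to reversal and change of sign. There are $4$ of length two and $10$ of length three.
\item For $J_2$, tubes $T_1$ and $T_4$ alternate, and only $\tau_{16},\tau_{18}$ have two orientations. We get $\tau_{14}\tau_{16}$, $\tau_{14}\tau_{17}\tau_{14}$, $\tau_{14}\tau_{18}\tau_{14}$, and two chains $\tau_{16}\tau_{15}\tau_{16}$.
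\item For $J_3$ and $J_4$ we get $\tau_{19}\tau_{19}$, $\tau_{19}\tau_{20}\tau_{19}$ and $\tau_{21}\tau_{21}$.
\end{itemize}

\emph{Fans.} Each $\rho_i$ has one impure node and no joint. So if one of them occurs, all tubes share one wall and the two cells on it. For $W_9$ this gives $\rho_1\rho_3$ and $\rho_2\rho_4$. The wall $W_{13}$ is a star with three simple edges, and each of $v,v'$ is joined to the tip of at most one of them. If they were joined to different tips, one tube would contain both $(0,b)_3$ and $(d,b)_2$, which no $\rho_i$ does. This leaves $\rho_1\rho_3\rho_3$ and $\rho_2\rho_4\rho_4$. For $W_{14}$ we get two fans $\rho_6\rho_7\rho_7$, according to whether the two nodes of type $d$ are next to the same one of $v,v'$.

\begin{proposition}\label{prop:exist}
All these configurations are blocks. So are the chains of any length.
\end{proposition}

\begin{proof}
Adding the cells tube by tube is a shelling, so they form a ball. Attach a cap to each Lann\'er facet of its boundary. Now the interior faces are exactly the non-elliptic ones. Each cell has signature $(5,1)$. Realize it in $\mathbb R^{5,1}$, and intersect the cone on its nodes with $\HH^5$. We obtain a convex polyhedron whose faces correspond to the non-elliptic subsets of the cell. Its dihedral angles are the angles of the cell. Disjoint faces are at positive distance, because there are no parabolic subdiagrams.

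Glue these polyhedra as the cells are glued. The angle sum around each ridge is $360$, so the result is a complete hyperbolic manifold \cite[Chapter 11]{Rat}. It is homotopy equivalent to the dual complex of the ball, hence it is $\HH^5$. In this way every node $x$ becomes a vector of $\mathbb R^{5,1}$, and every point of $\HH^5$ is a non-negative combination of the nodes of a cell.

Let $U_x\subset\HH^5$ be the open set where the coefficient of $x$ is positive. A frontier point $q$ of $U_x$ is a combination of other nodes of a cell containing $x$, so $(q,x)\le0$. The half-space $(q,x)>0$ meets $U_x$, as one sees by adding a multiple of $x$ to a point of $U_x$. Being connected, it lies in $U_x$. If $x,y$ are in no common cell, then $U_x\cap U_y=\emptyset$, and so $(x,y)\le-2$. Lemma \ref{lem:crit} now applies.
\end{proof}

\section{Signature constraints for the remaining types}\label{sec:sign}

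\subsection{Two Lann\'er diagrams of order three}
Let $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$ be disjoint Lann\'er subdiagrams such that all other triples in $A\cup B$ are elliptic. A \emph{pole} is a node $v$ such that the same holds in $A\cup B+v$. It is \emph{clean} if it lies in no Lann\'er diagram of order four in $A\cup B+v$. The edges between $A$ and $B$ are \emph{bridges}; there is at least one.

We write $A=(k,l;m)$ for the labels of $a_1a_2$, $a_1a_3$, $a_2a_3$, and similarly for $B$. A node of $A$ is \emph{light} if it has no multiple edge in $A$. There is at most one such node. The node $a_1$ is light for $(3,2;m)$, $m\ge7$, and for $(3,3;m)$, $m\ge4$. The following rules come from the list of elliptic diagrams.
\begin{enumerate}
\item[(R1)] An end of an edge with label at least $6$ has no bridge and is joined to no pole. A node with a multiple bridge, or with a multiple edge to a pole, is light.
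\item[(R2)] If a clean pole is joined to an end of a bridge, then this end is light, it has no other bridge, and both edges are simple. Indeed, the stars at this node must be $D_4$.
\item[(R3)] A clean pole is not joined to a node that has an edge of label $5$, in its own triple, to an end of a bridge.
\end{enumerate}

Put $t(A)=-\det A/\det\{a_2,a_3\}$. If the only bridge is a simple edge $a_1b_1$, then $\det(A\cup B)$ is a positive multiple of $t(A)t(B)-1$. Hence
\begin{equation}\label{eq:tt}
t(A)\,t(B)\le1 .
\end{equation}
The function $t$ increases with the labels. Its values not exceeding $\ph$, for $l\le k\le5$, are
\[
\begin{array}{ccccccc}
(5,4;2)&(5,5;2),(5,2;4)&(3,2;7)&(4,2;5)&(4,3;3)&(3,2;8),(3,3;4)&(5,3;3)\\
1/(2\ph)&0.618&0.656&0.894&0.943&1.414&1.491
\end{array}
\]
Moreover $t(3,3;m)=t(3,2;2m)$, and $t(3,2;m)=2.274,\ 2\ph,\ 4.299,\ 5.464,\ 6.730$ for $m=9,\dots,13$.

Any seven nodes have determinant zero. For a single simple bridge and a pole $v$ orthogonal to $B$, this reads
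\begin{equation}\label{eq:one}
t_v(A)\,t(B)=1,\qquad t_v(A)=-\det(A+v)/\det\{a_2,a_3,v\}.
\end{equation}

\begin{lemma}\label{lem:clean}
Suppose that $A\cup B$ contains no Lann\'er diagram of order four, and let $v$ be a clean pole. Then $v$ is orthogonal to $A\cup B$. Suppose further that a second pole $w$ lies in at most one Lann\'er diagram of order four in $A\cup B+w$. Then, up to renaming, $A=(3,3;5)$, $B=(5,4;2)$, and the other edges in $A\cup B+w$ are the simple edges $a_1b_1$, $wa_2$, $wb_2$.
\end{lemma}

\begin{proof}
Every bridge has a light end, since otherwise it connects two multiple edges. If there were two disjoint bridges, one would have its light end in $A$ and the other in $B$. By (R1) both $A$ and $B$ would be cycles, and the bridges would lie on a $4$-cycle, which is not elliptic. A bridge of label $5$ gives $[3,5,3]$. So we may assume that $a_1$ is light and that one of three cases holds.

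\emph{Case 1: one bridge $a_1b_1$, of label $4$.} No pole is joined to $a_1$ or $b_1$, because of $\tilde B_3$. A pole joined to another node gives $\tilde F_4$. So all poles are orthogonal to $A\cup B$.

\emph{Case 2: two simple bridges, from $a_1$ to the ends of a path $B=[5,5]$ or $[5,4]$.} Here $A\cup B$ is singular exactly when $t(A)=2\ph$ or $t(A)\approx6.438$, respectively. By (R1)--(R3), $v$ can only be joined to $a_2$ or $a_3$ in $A=(3,3;4)$ or $(3,3;5)$. Then $t_v(A)\approx4.328$ or $15.635$, so the seven nodes are independent. This is impossible.

\emph{Case 3: one simple bridge $a_1b_1$.} By \eqref{eq:tt}, $B$ occurs in the displayed list. The pole $v$ is not joined to a node of $B$ having a multiple edge to $b_1$: for label $5$ this is (R3), and for label $4$ we would get $\tilde F_4$ or a $4$-cycle. So $v$ can be joined in $B$ only to $b_3$ if $b_1$ is not light, and to no node of $(5,4;2)$ or $(5,5;2)$.

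If $v$ is joined to $A$ only, then $t_v(A)$ is $t(A)+\frac12$ or at least $4.328$. By \eqref{eq:one}, $t(B)$ would be $0.865$, $0.522$, $0.360$ or less than $0.27$, and none of these occurs. If $v$ is joined to $B$ only, then $t_v(B)\approx1.156$ or $t_v(B)>1.9$. Now $t(A)$ would be $0.865$ or less than $0.53$, which is also impossible.

Let $v$ be joined to both. If it is joined to $a_2$ or $a_3$, then $t(A)\ge\sqrt2$. So either $B=(3,2;7)$ and we get a $4$-cycle, or $B=(5,2;4)$, $A=(3,3;4)$ and we get $\tilde C_4$. If it is joined to $a_1$, then its neighbour in $B$ is neither $b_1$ nor joined to $b_1$. The choice $B=(4,2;5)$ gives $\tilde B_4$. For $B=(5,2;4)$ the determinant of the seven nodes vanishes only for $t(A)\approx1.386$, which does not occur.

This proves that $v$ is orthogonal to $A\cup B$. So $A\cup B$ is singular, and $w$ is not orthogonal to it, by Lemma \ref{lem:dep}. We are thus in Case 2 or 3. The values of $t$ show that $t(A)=2\ph$, with $B=[5,5]$ in Case 2 and $B=(5,4;2)$ in Case 3. These are four of the diagrams of Esselmann \cite{Ess}. For $A=(3,3;5)$ and $B=(5,4;2)$ the relation between the nodes is
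\begin{equation}\label{eq:ess}
a_1+\ph^2(a_2+a_3)=2\ph\,b_1+\ph^2b_2+\sqrt2\ph\,b_3 .
\end{equation}
For $A=(3,2;10)$ only the coefficients of $a_2,a_3$ change, and these nodes are orthogonal to $w$. In Case 2 the coefficients on the right are $\ph$ at the ends of $B$ and $\ph^2$ at its middle node.

Pair the relation with $w$, which is joined to at most one node of $A$. If that node is $a_1$, the left side has absolute value at most $\ph$. As $w$ is then not joined to the other end of a bridge, the right side is zero or larger. So $w$ is joined, by simple edges, to $a_2$ (say) in $A=(3,3;5)$ and to the node of $B$ with coefficient $\ph^2$. In Case 2 this produces two diagrams $[3,5,3]$. Only the stated configuration remains.
\end{proof}

\begin{lemma}\label{lem:oneM}
Suppose that $A\cup B$ contains exactly one Lann\'er diagram $M$ of order four, and that each of $A,B$ is joined to a clean pole. Then, up to renaming, $A$ and $B$ are cycles with label $5$ on $a_1a_2$ and $b_1b_2$, their other edges are simple, and the bridges are simple edges $a_1b_1$, $a_2b_2$. A clean pole not orthogonal to $A\cup B$ is joined to just one node, $a_3$ or $b_3$, with label $4$.
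\end{lemma}

\begin{proof}
If two bridges share a node, their other ends are the ends of a path $[5,4]$ or $[5,5]$. By (R2) and (R3), no clean pole is joined to this path. So the bridges are disjoint.

Suppose that there is one bridge $a_1b_1$. If it is multiple, uniqueness of $M$ forces $A=(3,2;m)$, and no clean pole is joined to $A$. So it is simple, each of $a_1,b_1$ has exactly one multiple edge, and one of these has label $5$. By \eqref{eq:tt} we may take $B=(5,2;4)$, with $A=(5,2;4)$, $(4,2;5)$, $(4,3;3)$ or $(5,3;3)$. A clean pole $v$ joined to $B$ is joined to $b_3$ by a simple edge. Since $t_v(B)\approx1.927$, equation \eqref{eq:one} shows that $v$ is joined to $A$ as well. It is not joined to $a_1$ by (R2), nor to $a_2$ by (R3) or because of $\tilde C_4$. So it is joined to $a_3$, and cleanness makes this edge simple. The determinants of the seven nodes are then $-4$, $-2$, $-4.252$ and $0.386$. None is zero, a contradiction.

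So there are bridges $a_1b_1$ and $a_2b_2$. As in the first paragraph, $a_1$ is joined to $a_2$ and $b_1$ to $b_2$. Hence $M$ is this $4$-cycle, and there is no third bridge. If no bridge connects a multiple edge of $A$ with one of $B$, then up to symmetry the only multiple edges are $a_1a_3$ and $b_2b_3$, and the cycle is $\tilde A_3$. So some bridge does, and any two multiple edges connected by a bridge span $M$. It follows that $a_1a_2$ and $b_1b_2$ are the only multiple edges. Let $\lambda,\mu\in\{\sqrt2,\ph\}$ be their weights.

By (R2), a clean pole can be joined only to $a_3$ and $b_3$. If it is joined to both, it lies on a $5$-cycle, which must be $L_5$. With the label $4$ on $va_3$, say, the nodes $b_2,b_3,v,a_3,a_1$ form $\tilde F_4$. So let it be joined to $a_3$ only, with weight $\omega$. Splitting the Gram matrix by the symmetry $1\leftrightarrow2$, we find that the determinant vanishes exactly when
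\[
\Bigl(\lambda-2+\frac4{4-\omega^2}\Bigr)(\mu-1)=1 .
\]
For $\omega\in\{1,\sqrt2,\ph\}$ the only solution is $\lambda=\mu=\ph$, $\omega=\sqrt2$.
\end{proof}

\subsection{The product of a triangle and a cube}

\begin{lemma}\label{lem:cube}
No block has nerve $R*\partial A$ with $R$ the octahedron.
\end{lemma}

\begin{proof}
There would be no Lann\'er diagram of order four. The nodes outside $A$ form three dotted pairs, each joined to $A$ and to the other two pairs. Call such a node \emph{bound} if it is joined to $A$, and \emph{free} otherwise.

If bound nodes from two different pairs are joined to the same node of $A$, then that node is light, both edges are simple, and the third pair is not joined to it. Bound nodes from different pairs are not joined to the two ends of an edge of label $5$. Applying this to one bound node from each pair, we see that $A$ is a cycle with labels $(3,3,4)$, $(3,3,5)$, $(3,4,4)$ or $(4,4,4)$. So each bound node \emph{sits} at exactly one node of $A$, and bound nodes from different pairs are not joined. In particular, at least two pairs contain a free node.

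Formula \eqref{eq:proj} holds in the Euclidean $3$-space $A^\perp$. For $(3,4,4)$ and $(4,4,4)$, all entries of $N$ are less than $1$ and the diagonal ones are at most $\frac12$. In the other two cases call the light node the \emph{apex}, with index $0$, and the other nodes the \emph{base}. For $(3,3,5)$ we have $N_{00}\approx0.309$, and for $(3,3,4)$
\[
N_{00}=\tfrac{\sqrt2}2,\quad N_{01}=\tfrac{1+\sqrt2}2,\quad N_{11}=\tfrac{3\sqrt2}4,\quad N_{12}=1+\tfrac{\sqrt2}4 .
\]
Let $x,x'$ be bound and $y$ free, from three different pairs. We use the following rule.
\begin{enumerate}
\item[$(*)$] If $x,x'$ sit at the ends of an edge of label $4$, then $y$ is joined to both by simple edges, or to neither. If $x$ sits at the apex, then $y$ is not joined to both.
\end{enumerate}
The first part holds because $F_4$ extends only to $F_4+A_1$ or $L_5$. In the second we would get a $4$-cycle or a $5$-cycle. The latter must be $L_5$, and then the remaining base node creates $\tilde F_4$, $[4,3,4]$ or $[5,3,4]$.

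\emph{Case 1: the pairs are $\{x_i,y_i\}$, with all three $y_i$ free.} The $y_i$ form an elliptic basis of $A^\perp$. Its inverse Gram matrix $H$ is non-negative, with $H_{kk}\ge\frac12$, and
\[
N(x_i,x_j)=\sum_{k,l}\omega(x_i,y_k)H_{kl}\,\omega(x_j,y_l)\qquad(i\ne j).
\]
An edge $y_ix_j$ contributes more than $1$ to this sum. An edge $y_iy_j$ contributes more than $\frac43$. So all $N(x_i,x_j)>1$. This forces $A=(3,3,4)$, with $x_1,x_2$ (say) at the base, and $N(x_1,x_2)\approx1.354$. Hence exactly one edge joins the first two pairs. Also $y_3$ is not joined to $x_1,x_2$, since by $(*)$ that would add at least $\frac12$.

Suppose that the edge is $y_1y_2$. Then $H_{12}<\frac12$, so $y_3$ is not joined to $y_1$ or $y_2$. Both must then be joined to $x_3$, which gives a $3$-cycle. Suppose that the edge is $y_1x_2$. It is simple, and $H_{12}=0$, since otherwise $H_{12}\ge\frac14$. Then $H_{11}=N_{12}^2/(2+N_{11})\approx0.599$. But $H_{11}$ is $\frac12$ or at least $\frac23$.

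\emph{Case 2: one pair $\{z,z'\}$ is bound}, and the others are $\{x_2,y_2\}$, $\{x_3,y_3\}$ with $y_2,y_3$ free. Each $y_j$ is joined to $z$ or $z'$. Put $c_j=\omega(x_j,y_j)$, so that $2<c_j\le\sqrt2\,|\bar x_j|$.

If $A$ has no apex, then $z,z'$ sit at one node, which has an edge of label $4$ to the seat of $x_3$, say. By $(*)$, $(\bar z+\bar z',y_2)=-2$. But $|\bar z+\bar z'|^2<4N(z,z)\le2$, contradicting the Cauchy--Schwarz inequality. So $A$ has an apex.

\emph{Case 2a: $y_2$ is joined to $x_3$} (or, symmetrically, $y_3$ to $x_2$). Let $y_2$ be joined to $z$. By $(*)$, $A=(3,3,4)$, the nodes $z,x_3$ sit at the base, and $x_2$ sits at the apex. Since $zz'$ is dotted, \eqref{eq:proj} puts $\bar z$ and $\bar z'$ on opposite sides of the plane of $\bar x_2,\bar x_3$.

If $z'$ sits at the apex, then $\bar z+1.012\bar z'\approx0.407\bar x_2+0.681\bar x_3$. By $(*)$, $y_2$ is not joined to $z'$, and pairing with $y_2$ gives $c_2<1$. So $z'$ sits where $z$ does, and $\frac12(\bar z+\bar z')=s_2\bar x_2+s_3\bar x_3$. Here $s_3\approx0.323$, $0.227$, $0.175$ when $x_2$ is attached to $A$ with label $3$, $4$, $5$. By $(*)$, $y_3$ is not joined to $x_2$, and its edges to $z,z'$ are simple. Pairing with $y_3$ gives $s_3c_3\in\{\frac12,1\}$ with $2<c_3<2.475$, so the label is $4$. Then $2s_2+s_3=1$. Pairing with $y_2$ gives $s_2c_2+s_3=1$, so $c_2=2$, a contradiction.

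\emph{Case 2b: neither edge $y_2x_3$, $y_3x_2$ is present.} Then $y_2$ is joined to $y_3$. So $y_2$ is joined only to $z$, and $y_3$ only to $z'$, within the first pair. Projecting to the plane of $y_2,y_3$ gives
\[
|\bar x_j|^2>\tfrac83,\qquad N(x_2,x_3)>\tfrac43-\sqrt{\bigl(|\bar x_2|^2-\tfrac83\bigr)\bigl(|\bar x_3|^2-\tfrac83\bigr)} .
\]
Suppose that $x_2$ sits at the apex. Its edge to $A$ is simple, for otherwise $z,x_3$ sit at the base and $(*)$ joins $y_2$ to $x_3$. The first inequality now excludes $(3,3,5)$. For $(3,3,4)$ the second fails: it reads $0.707>1.293$ if $x_3$ sits at the apex, and its two sides are equal if $x_3$ sits at the base. So $x_2,x_3$ sit at the base of $(3,3,4)$, and $z,z'$ sit at the apex. Their edges to $A$ are simple, since otherwise the path from $y_3$ through $y_2,z$ and the apex to the base, or its analogue for $z'$, contains $\tilde F_4$ or a non-elliptic path of order four. Hence $\bar z+\bar z'\approx0.547(\bar x_2+\bar x_3)$. Pairing with $y_2$ gives $1.09<\omega(z,y_2)<1.36$, which is not the weight of any label.
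\end{proof}

\subsection{The blocks of forms (b) and (c)}

\begin{proposition}\label{prop:six}
No block has form (b), and exactly six blocks have form (c).
\end{proposition}

\begin{proof}
Consider form (b). If $R$ has five vertices, the nerve is $X$ and both poles are clean, which contradicts Lemmas \ref{lem:clean} and \ref{lem:dep}. The octahedron is excluded by Lemma \ref{lem:cube}. The other $2$-sphere with six vertices has two missing triangles $B,B'$ with a common edge, and each bounds the star of a vertex. These two vertices are clean poles for $(A,B)$ and $(A,B')$. By Lemma \ref{lem:clean} both are orthogonal to the five independent nodes of $A\cup(B\cap B')$, which is impossible.

Consider form (c). The set $M$ is the only Lann\'er diagram of order four.

\emph{Let $M\subset A\cup B$.} Then $\gamma$ connects the clean poles $v,w$. Either $vw$ is dotted, or $v,w$ form a Lann\'er diagram with each of the two nodes of $(A\cup B)\setminus M$. In both cases each of $A,B$ is joined to a pole. So Lemma \ref{lem:oneM} applies, with $v$ joined to $a_3$ and $w$ to $b_3$. The seven nodes other than $w$ satisfy
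\[
\sqrt2\,v+2a_3+a_1+a_2=\ph(b_1+b_2+b_3).
\]
Pairing with $w$ shows that $vw$ has label $5$, so $\gamma$ is a single edge. Call this diagram $E_0$. Its Gram matrix annihilates the displayed relation and its mirror image, and $M+v+w$ has signature $(5,1)$. So $E_0$ is realized in $\mathbb R^{5,1}$. The facets of the sphere are elliptic, except for four diagrams $L_2$. By Lemma \ref{lem:crit}, $E_0$ is a block.

\emph{Let $M$ contain the pole $w$.} Then $v$ is clean, and we have the configuration of Lemma \ref{lem:clean}. Thus $M=T_1$ with $(a,b,c,d)=(a_1,b_1,b_2,w)$. The path $\gamma$ leads from $a_2$, of type $a+d$, to $a_3$, of type $a$. It defines $r\ge2$ cells from Table \ref{tab:pure} or of the form $(0,0)_m$, none of them a joint. By \eqref{eq:proj}, $\bar a_2\perp\bar a_3$. All the angles exceed $63$, so by Lemma \ref{lem:sum} they add up to $270$. Conditions \eqref{eq:bal} and \eqref{eq:total} apply to this path and give $r=3$. The solutions are
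\begin{equation}\label{eq:paths}
(a+d,0,0,a;2,2,2),\quad(a+d,x,0,a;2,3,2),\quad(a+d,x,0,a;2,2,3),\qquad x\in\{a,d\}.
\end{equation}
Call the resulting diagrams $E_1,\dots,E_5$. They are pairwise non-isomorphic, since the diagram determines $A$, $B$ and $M$.

To realize them, place Esselmann's compact $4$-polytope $A\cup B$ in the hyperplane $v^\perp$. The weights of $w$ are compatible with \eqref{eq:ess}, so they define a timelike vector in $v^\perp$. Subtracting a positive multiple of $v$ gives $w$. The inner nodes $u_1,u_2$ of $\gamma$ are defined by their types and by the angles in $M^\perp$. We check that their remaining products are non-positive. The angles between $\bar u_1,\bar a_3$ and between $\bar u_2,\bar a_2$ are obtuse. The vector $\bar v$ lies between $\bar a_2$ and $\bar a_3$, at the angle $44.4$ from $\bar a_2$, so it makes obtuse angles with $\bar u_1$ and $\bar u_2$. As $N$ has positive entries, \eqref{eq:proj} makes these four products negative. Finally, $(u_i,b_3)\le0$ by \eqref{eq:ess}, because $u_i$ is orthogonal to $b_1$ and $b_2$. All facets of the sphere are elliptic or Lann\'er, so Lemma \ref{lem:crit} applies.
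\end{proof}

\section{Validation and results}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:comb}, a block of excess at most three has form (a), (b) or (c). Section \ref{sec:pre}, Section \ref{ss:list} and Propositions \ref{prop:exist} and \ref{prop:six} show that these blocks are exactly the ones in Table \ref{tab:blocks}. The rest is Proposition \ref{prop:tree}.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{c|l|c}
\hline
excess & blocks & number\\
\hline
0 & five caps; $S_1,\dots,S_7$ & 12\\
\hline
1 & $\tau_1,\dots,\tau_9$ & 9\\
\hline
2 & four $J_1$-chains of length two; $\tau_{14}\tau_{16}$, $\tau_{19}\tau_{19}$, $\tau_{21}\tau_{21}$; $\rho_1\rho_3$, $\rho_2\rho_4$ & 9\\
\hline
3 & ten $J_1$-chains and four $J_2$-chains of length three; $\tau_{19}\tau_{20}\tau_{19}$; & 25\\
 & $\rho_1\rho_3\rho_3$, $\rho_2\rho_4\rho_4$; two fans $\rho_6\rho_7\rho_7$; $E_0,\dots,E_5$ & \\
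\hline
\end{tabular}
\medskip
\caption{The $55$ blocks of excess at most three.}\label{tab:blocks}
\end{table}

\begin{proof}[Proof of Corollary \ref{cor:ten}]
We count the trees of total size five.

\emph{Excess zero.} The blocks of size one that close an end $L_1$ are the cap, $S_1$ and $S_2$. An end $L_2$, $L_3$ or $L_4$ is closed only by its cap. In a path of five blocks, each of the four matched ends is $L_1$ or $L_4$, and two consecutive ones are not both $L_4$. There are two choices $S_3,S_4$ between consecutive ends $L_1$, and two ways to match two copies of $S_5$ along $L_4$. Writing the indices of the ends, the numbers of oriented paths are
\[
1111:72;\quad 4111,\,1114:12;\quad 1411,\,1141:36;\quad 4141,\,1414:6;\quad 4114:2 .
\]
Of these $182$ paths, $14$ are fixed by reversal, which leaves $98$. Any other tree consists of $S_6$ with two caps, and with $S_5$ on an end $L_4$. This gives $2\cdot3=6$ more, for a total of $104$.

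\emph{Positive excess.} A block can occur only if its size plus its number of ends is at most five. Among single tubes this leaves $\tau_1,\tau_4,\tau_7$, of sizes $2,3,2$. Each joint $J_1,J_2,J_4$ carries two ends $L_3$, and the only such chains of size three, $\tau_{10}\tau_{10}$ and $\tau_{21}\tau_{21}$, have six ends. The two $J_3$-chains have no ends and have sizes $3$ and $4$. The fans on $W_9$ have size $3$, with one and two ends $L_1$. Those on $W_{13}$ have size $4$ and at least two ends, and those on $W_{14}$ have size $6$. The block $E_0$ has size $3$ and four ends. The blocks $E_1,\dots,E_5$ have size $5$ and the end $\{a_3,a_2,w,b_2,b_1\}$.

An end $L_1$ can be continued by $3$ trees of size one and by $3+3+1=7$ trees of size two. The two ends of $\tau_1$, and those of $\rho_2\rho_4$, are exchanged by a symmetry. So $\tau_1,\tau_4,\tau_7$ give $21+3+3=27$ polytopes, and $\rho_1\rho_3$, $\rho_2\rho_4$ give $7+6=13$. Two blocks of positive excess need total size at least six. Altogether we have $104+27+13=144$ polytopes.
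\end{proof}

The same count for smaller sizes gives Table \ref{tab:count}. The row $n=8$ agrees with Tumarkin's list \cite{Tum}. The row $n=9$ agrees with \cite{MZ,Bur} for each number of disjoint pairs. In the notation of \cite{MZ}, the $41$ polytopes of excess zero have types $P_{312}$, $P_{319}$ and $P_{322}$, while the blocks $\tau_1$, $\rho_1\rho_3$ and $\tau_{19}\tau_{20}\tau_{19}$ give the types $P_{302}$, $P_{313}$ and $P_{284}$. These two lists were not used in the proof, so the agreement is an independent check.

\begin{table}[ht]
\small
\begin{tabular}{c|cccc|c}
\hline
$n$ & $g=0$ & $g=1$ & $g=2$ & $g=3$ & total\\
\hline
7 & 7 & 0 & 0 & 0 & 7\\
8 & 15 & 0 & 1 & 0 & 16\\
9 & 41 & 6 & 3 & 1 & 51\\
10 & 104 & 27 & 13 & 0 & 144\\
\hline
\end{tabular}
\medskip
\caption{Compact Coxeter $5$-polytopes with $n$ facets and excess $g\le3$.}\label{tab:count}
\end{table}

\begin{remark}
By Proposition \ref{prop:exist}, the $J_1$-chains give at least $3^j/4$ blocks of excess $j$ for every $j\ge2$. Hence no finite list of blocks produces all compact Coxeter $5$-polytopes, and some bound on the excess of the blocks is necessary in Theorem \ref{thm:main}.
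\end{remark}

\end{document}
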